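\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}

\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}

\title{Short Proofs of Chemical Distance Bounds\\ in Critical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Damron--Hanson--Sosoe estimate for the radial
chemical distance in critical percolation on $\mathbb{Z}^2$: given that the
origin is connected to distance $n$, the shortest connection has expected
length at most $Cn^2\pi_3(n)$, where $\pi_3$ is the three-arm probability. The
proof uses the closed dual cluster of a fixed segment, and no decomposition
into open circuits. We also give a short proof that the shortest crossing of a
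box has expected length at most $Cn^{2-\delta}\pi_3(n)$.
\end{abstract}

\section{Introduction}
This paper concerns the chemical distance, that is, the graph distance along
open edges, in critical bond percolation on $\mathbb{Z}^2$. The basic upper
bound comes from the lowest open crossing of the box $B_n=[-n,n]^2$. Each of its
edges has two open arms and a closed dual arm, and its expected length is of
order $n^2\pi_3(n)$ \cite{KZ,MZ}. Damron, Hanson and Sosoe showed in
\cite{DHS17} that the shortest crossing is of smaller order, answering a
question of Kesten and Zhang \cite{KZ}.

In the sequel \cite{DHS16} they turned to connections from the origin to
$\partial B_n$, among which there is no lowest one. Our main purpose is to give
a simple proof of their estimate \cite[Theorem 1]{DHS16}.

\begin{thm}\label{thm: radial}
Let $A_n$ be the event that an open path joins $0$ to $\partial B_n$, and on
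$A_n$ let $S_{B_n(0)}$ be the least number of edges in such a path. There is a
constant $C$ such that for all $n\ge1$,
\[
\Ee[S_{B_n(0)}\mid A_n]\le Cn^2\pi_3(n).
\]
\end{thm}

The argument in \cite{DHS16} links the successive innermost open circuits
around the origin by extremal paths. The closed arm of an edge may then end at
the neighboring circuit, so one must sum over the scale at which this happens
and compare monochromatic with polychromatic arm probabilities. Sosoe and Reeves
\cite{SR} pointed out that this comparison was available only on the triangular
lattice. They completed the proof on $\mathbb{Z}^2$ using Reimer's inequality and
a hierarchy of events with more and more arms. They also improved the bound by a
factor $n^{-\delta}$, a refinement that we do not reprove. The proof given here
has no case distinction on circuits, no sum over intermediate scales and no use
of the BK or Reimer inequalities. It involves only one-arm and three-arm events.

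The other theorem of \cite{DHS16} bounds the expected length of the shortest
crossing by $C(\log n)^{-c}n^2\pi_3(n)$ for each $c<1/4$
\cite[Theorem 4]{DHS16}. It was superseded by the following result of the same
authors \cite{DHS21}, of which we also give a short proof.

\begin{thm}\label{thm: crossing}
Let $H_n$ be the event that $B_n$ has a horizontal open crossing, and on $H_n$
let $S_n$ be the least number of edges in such a crossing. There are
$\delta>0$ and $C$ such that for all $n\ge1$,
\[
\Ee[S_n\mid H_n]\le Cn^{2-\delta}\pi_3(n).
\]
\end{thm}

The proof in \cite{DHS21} builds shielded detours between five-arm points,
estimates volumes by second moments, and develops a large deviation inequality
conditional on arm events. We need none of these. The method of
\cite{DHS21,SR} was extended to the random cluster model in \cite{Reeves}. On
the triangular lattice the chemical distance exponent is now known to exist
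\cite{DMMY}, and the analogue of Theorem~\ref{thm: crossing} places it strictly
below $4/3$.

\subsection{Overview of the paper}
Theorem~\ref{thm: radial} is proved in Section~\ref{sec: radial}. We cut the box
along a fixed segment from the origin, and show that some open connection uses
only edges with a closed dual path to the cut. These edges have three arms up to
their distance from the cut and from $\partial B_n$, and it remains to count
them. The plan of counting three-arm edges, and the way the conditioning on $A_n$
is removed, are taken from \cite{DHS16}. There an open path is pushed against a
random closed dual path, which need not exist. The new point is that a
deterministic segment serves the same purpose in every configuration.

Theorem~\ref{thm: crossing} is proved in Section~\ref{sec: crossing}. We shorten
the lowest crossing by shortcuts lying in thin annuli, an idea from
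\cite{DHS17}, and feed the gain at small scales into larger ones, an idea from
\cite{DHS21}. Our shortcuts come from the classical fact that the region above
the lowest crossing is unexplored. This route is considered and rejected in the
introduction of \cite{DHS21}, because lengths are hard to estimate in a region
with a rough boundary. We make no estimate in that region. We find whole short
circuits in an independent configuration, pay for their full length, and use
only the parts above the lowest crossing.

\subsection{Notation and standard facts}
Under $\Pp$, the edges of $\mathbb{Z}^2$ are independently open or closed with
probability $1/2$. Distances are in the supremum norm $|\cdot|$, and
$B_r(v)=v+[-r,r]^2$. Non-integer radii are rounded up. The letters $c,C$ denote
positive universal constants that may change between occurrences, and
$a\asymp b$ means $cb\le a\le Cb$.

A \emph{face} is a unit square of the lattice. A \emph{dual path} is a sequence
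of faces in which consecutive ones share an edge. The path \emph{crosses} these
edges, and it is \emph{closed} if all of them are closed.

Let $\pi_1(n)=\Pp(A_n)$. As in \cite{DHS16}, $\pi_3(n)$ is the probability that
the edge $\{(0,0),(1,0)\}$ is joined to $\partial B_n$ by two disjoint open
paths, and its dual edge by a closed dual path. For $1\le r<R$ we use two events.
\begin{itemize}
\item $A_1(v;r,R)$: an open path joins $B_r(v)$ to $\partial B_R(v)$.
\item $A_3(v;r,R)$: two vertex-disjoint open paths join $B_r(v)$ to
$\partial B_R(v)$, and a closed dual path joins a face meeting $B_r(v)$ to a
face meeting $\partial B_R(v)$.
\end{itemize}
Both depend only on edges of $B_R(v)$, and the first does not depend on edges of
$B_r(v)$. Their probabilities are $\pi_1(r,R)$ and $\pi_3(r,R)$. For $R\le r$
both are taken to be the sure event.

We use planar duality, the FKG inequality and the Russo--Seymour--Welsh (RSW)
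theorem \cite{Grimmett}. By RSW there is $\beta\in(0,1)$ such that
\begin{equation}\label{eqn: onearm}
\pi_1(r,R)\le C(r/R)^\beta,\qquad 1\le r\le R.
\end{equation}
We also use quasimultiplicativity (\cite{Kesten87}, \cite[Section 4]{Nolin}):
for $j\in\{1,3\}$ and $1\le r\le R$,
\begin{equation}\label{eqn: qm}
\pi_j(r,R)\asymp \frac{\pi_j(R)}{\pi_j(r)},\qquad \pi_j(2r)\asymp\pi_j(r).
\end{equation}

For a lattice rectangle $D$, let $H_D$ be the event that $D$ has a horizontal
open crossing. On $H_D$ there is a lowest self-avoiding one, $\ell$; off $H_D$ we
put $\ell=\emptyset$. A crossing $\gamma$ divides the faces of $D$ into those
above it and those below it. An edge is \emph{above} $\gamma$ if it borders two
faces of $D$ above $\gamma$. We need two classical properties of $\ell$ (see
\cite[Chapter 2]{Kesten82} and \cite{KZ}).
\begin{enumerate}[(L1)]
\item The event $\{\ell=\gamma\}$ does not depend on the edges above $\gamma$.
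\item Every edge of $\ell$ has a closed dual connection to the bottom of $D$.
Hence, if $v\in D$ and $\ell$ has an edge in $B_r(v)$, then $A_3(v;r,R)$ occurs
for all $R\le\dist(v,\partial D)$.
\end{enumerate}

\section{The radial chemical distance}\label{sec: radial}
In this section we prove Theorem~\ref{thm: radial}, using only the facts just
listed.

\subsection{A path close to a fixed segment}
Let $\Gamma=[0,n]\times\{0\}$. Call a face of $B_n$ \emph{wet} if a closed dual
path in $B_n$, possibly of length zero, joins it to a face with a side on
$\Gamma$. Call an edge \emph{exposed} if it is open and borders a wet face.

\begin{lma}\label{lma: slit}
On $A_n$, there is a path of exposed edges from $0$ to $\partial B_n$.
\end{lma}
\begin{proof}
Suppose not. By duality, there is a dual circuit $f_0,f_1,\dots,f_N=f_0$ in $B_n$
which surrounds $0$ and crosses no exposed edge. It must cross $\Gamma$, so we
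may assume that $f_0$ is wet. If $f_i$ is wet, then the edge between $f_i$ and
$f_{i+1}$ is closed, since otherwise it would be exposed. So $f_{i+1}$ is wet
too. By induction the whole dual circuit is closed, which contradicts $A_n$.
\end{proof}

\subsection{A lower bound for $\pi_3$}
The following bound is well known. We include its proof for completeness.

\begin{lma}\label{lma: weak}
For $1\le m\le n$, we have $\pi_3(m)\le C(n/m)\pi_3(n)$.
\end{lma}
\begin{proof}
Let $F_n$ be the event that the lowest crossing $\ell$ of $B_{2n}$ exists and
stays in $[-2n,2n]\times[-n,n]$. It occurs if $[-2n,2n]\times[0,n]$ has a
horizontal open crossing, and $[-2n,2n]\times[-n,0]$ has a horizontal closed dual
crossing that is joined to the bottom of $B_{2n}$ by a closed dual path below
the axis. By RSW, FKG and independence, $\Pp(F_n)\ge c$.

On $F_n$, the path $\ell$ has an edge in $[0,1]\times[-n,n]$. These edges are
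covered by at most $Cn/m$ boxes $B_m(v)$ with $v\in B_n$. By (L2),
$c\le C(n/m)\pi_3(m,n)$. Now apply \eqref{eqn: qm}.
\end{proof}

\subsection{Estimate for $S_{B_n(0)}$}
\begin{proof}[Proof of Theorem~\ref{thm: radial}]
On $A_n$, let $\sigma$ be a shortest path of exposed edges from $0$ to
$\partial B_n$. It is self-avoiding, and $S_{B_n(0)}$ is at most the number of
its vertices $v$ with $|v|<n$. We may ignore the boundedly many vertices with
$|v|<8$, since $n^2\pi_3(n)\ge c$ by Lemma~\ref{lma: weak}.

Fix $v=(v_1,v_2)$ with $8\le|v|<n$, and put
\[
R=|v|,\qquad k=\min\{\max(1,|v_2|),\,n-R\}\le R.
\]
If $v\in\sigma$, then the four events
\[
A_{R/4},\qquad A_3(v;1,k/2),\qquad A_1(v;k/2,R/2),\qquad A_1(0;2R,n)
\]
occur. The first, third and fourth hold because $\sigma$ joins $0$ to $v$ and to
$\partial B_n$. The second is sure if $k=1$. If $k\ge2$, then $\Gamma$ and
$\partial B_n$ are at distance at least $k$ from $v$. An edge of $\sigma$ at $v$
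has two disjoint open arms along $\sigma$, ending at $0\in\Gamma$ and on
$\partial B_n$. Being exposed, it also has a closed dual arm to $\Gamma$.

The four events depend on disjoint sets of edges. By \eqref{eqn: qm},
$\pi_1(R/4)\pi_1(2R,n)\le C\pi_1(n)$; when $2R\ge n$ this is just
$\pi_1(R/4)\le\pi_1(n/8)\le C\pi_1(n)$. Therefore, by \eqref{eqn: onearm},
\eqref{eqn: qm} and Lemma~\ref{lma: weak},
\begin{equation}\label{eqn: pointwise}
\Pp(v\in\sigma\mid A_n)\le C\pi_3(k)(k/R)^\beta
\le Cn\pi_3(n)\,k^{\beta-1}R^{-\beta}.
\end{equation}
We have $k^{\beta-1}\le\max(1,|v_2|)^{\beta-1}+(n-R)^{\beta-1}$. So the sum of
$k^{\beta-1}$ over the $8R$ vertices with $|v|=R$ is at most
$CR^\beta+8R(n-R)^{\beta-1}$. Summing \eqref{eqn: pointwise} gives
\[
\sum_{8\le|v|<n}\Pp(v\in\sigma\mid A_n)
\le Cn\pi_3(n)\sum_{R=1}^{n-1}\Big(1+n^{1-\beta}(n-R)^{\beta-1}\Big)
\le Cn^2\pi_3(n).\qedhere
\]
\end{proof}

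\section{Quantitative bounds on $S_n$}\label{sec: crossing}
We now turn to Theorem~\ref{thm: crossing}. For a lattice rectangle $D$, let
$S_D$ be the least number of edges in a horizontal open crossing of $D$, with
$S_D=0$ off $H_D$. By RSW there is $c_0>0$ such that $\Pp(H_D)\ge c_0$ whenever
the aspect ratio of $D$ is at most $2$. The theorem is therefore the case
$D=B_n$ of the following.

\begin{prop}\label{prop: main}
There are $\delta>0$ and $K$ such that, with $\varphi(n)=n^{2-\delta}\pi_3(n)$,
\begin{equation}\label{eqn: ind}
\Ee S_D\le K\varphi(n)
\end{equation}
for every $n\ge1$ and every lattice rectangle $D$ with both side lengths in
$[n,2n]$.
\end{prop}

\subsection{The three-arm exponent is less than one}
As in \cite{DHS17,DHS16,DHS21}, we need a strict form of Lemma~\ref{lma: weak}.
It comes from the roughness theorem of Aizenman and Burchard
\cite[Theorem 1.3]{AB}, which for critical percolation gives the following.
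\emph{There is $\alpha\in(0,1)$ such that for every $\eta>0$ there is
$c_\eta>0$ with this property: for all $1\le m\le n$, with probability at least
$1-\eta$, no horizontal open crossing of $B_n$ can be covered by fewer than
$c_\eta(n/m)^{1+\alpha}$ boxes of the form $B_m(v)$.}

On the event $F_n$ from Lemma~\ref{lma: weak}, the lowest crossing of $B_{2n}$
contains a horizontal crossing of $B_n$. Take $\eta=\frac12\inf_n\Pp(F_n)$. With
probability at least $\eta$, the lowest crossing then has an edge in at least
$c_\eta(n/m)^{1+\alpha}$ of the boxes $B_m(v)$, $v\in m\mathbb{Z}^2\cap B_n$.
There are at most $C(n/m)^2$ such boxes, so (L2) gives
$c(n/m)^{1+\alpha}\le C(n/m)^2\pi_3(m,n)$. By \eqref{eqn: qm},
\begin{equation}\label{eqn: strict}
\pi_3(m)\le C(n/m)^{1-\alpha}\pi_3(n),\qquad 1\le m\le n.
\end{equation}

\subsection{Shortcuts from an independent configuration}
Let $\omega,\omega'$ be independent configurations with law $\Pp$, and let
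$\ell$ be the lowest crossing of $D$ in $\omega$. Define $\tilde\omega$ to equal
$\omega'$ on the edges above $\ell$ and $\omega$ on all other edges; if
$\ell=\emptyset$, put $\tilde\omega=\omega$. By (L1), $\tilde\omega$ has law
$\Pp$. A self-avoiding circuit \emph{surrounds} an edge if both faces bordering
the edge lie inside it. We write $\#\mathcal{C}$ for the number of edges of a
circuit $\mathcal{C}$.

\begin{lma}\label{lma: surgery}
For any family $\mathcal{F}$ of self-avoiding $\omega'$-open circuits in the
interior of $D$,
\[
S_D(\tilde\omega)\le\sum_{\mathcal{C}\in\mathcal{F}}\#\mathcal{C}
+\#\{\text{edges of $\ell$ surrounded by no }\mathcal{C}\in\mathcal{F}\}.
\]
\end{lma}
\begin{proof}
We may assume $\ell\ne\emptyset$. Let $E$ consist of the edges of the circuits
that are above $\ell$, together with the edges of $\ell$ that no circuit
surrounds. All of these are $\tilde\omega$-open, so it suffices to show that $E$
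contains a horizontal crossing. By duality, it suffices to show that every dual
path running through $D$, from just above its top side to just below its bottom
side, crosses an edge of $E$.

Let $U$ be the set of faces that are below $\ell$ or inside some circuit,
counting the faces just below $D$ as below $\ell$. The dual path starts outside
$U$ and ends in $U$, so it crosses an edge $e$ from a face $f\notin U$ to a face
$f'\in U$. If $f'$ is below $\ell$, then $e\in\ell$, and no circuit surrounds $e$
because none has $f$ inside it. Otherwise $f'$ is inside a circuit and $f$ is
not, so $e$ lies on that circuit, and both faces are above $\ell$. In either case
$e\in E$.
\end{proof}

The circuits may overlap each other and cross $\ell$ in any way. For this reason
no shielding paths are required.

\subsection{Good squares}
We prove Proposition~\ref{prop: main} by induction on $n$. There are three
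parameters, to be chosen at the end: a power of two $M\ge4$, a number $K\ge1$,
and $\delta\in(0,\alpha/2]$. \emph{No constant $c$, $C$, $C_1$, $C_2$ below
depends on them.} Put
\[
\epsilon=M^{-\alpha/2},\qquad p=(c_0/2)^{56M}.
\]
We will take $\delta$ so small that
\begin{equation}\label{eqn: delta}
M^\delta\le2,\qquad 2^\delta(1-p)\le1-p/2.
\end{equation}
Fix $n$ and $D$ as in the proposition, and assume that \eqref{eqn: ind} holds at
all scales $m<n$. For $n=1$ this assumption is empty.

A \emph{dyadic square} of side $s\in\{1,2,4,\dots\}$ is a set $Q=sz+[0,s)^2$ with
$z\in\mathbb{Z}^2$. It contains $s^2$ vertices. It is \emph{admissible} if
$s\ge M$, $Q\subset D$ and $\dist(Q,\partial D)\ge2s$. Its \emph{ring} is
\[
\{x\in\mathbb{R}^2:\ s\le\dist(x,Q)\le s+2s/M\},
\]
which then lies in the interior of $D$. Since $s+2s/M<2s$, two distinct nested
dyadic squares have disjoint rings.

\begin{df}
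An admissible square $Q$ of side $s$ is \emph{good} if its ring contains a
self-avoiding $\omega'$-open circuit around $Q$ with at most
$C_1\epsilon K\varphi(s)$ edges. Here $C_1$ is the constant in the next lemma.
\end{df}

\begin{lma}\label{lma: good}
For a suitable universal $C_1$, every admissible square is good with probability
at least $p$.
\end{lma}
\begin{proof}
Let $m=s/M$, an integer smaller than $n$. The ring is tiled by
$(3M+4)^2-(3M)^2\le28M$ squares of side $m$. They form at most $56M$ dominoes,
that is, rectangles made of two adjacent tiles. By the induction hypothesis and
Markov's inequality, each domino has, with probability at least $c_0-c_0/2$, an
$\omega'$-open crossing in the long direction with at most $2K\varphi(m)/c_0$
edges. These events are increasing, so by FKG they all occur with probability at
least $p$.

In that case choose one such crossing in each domino. The ring is a union of
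four overlapping strips of width $2m$. In each strip, the crossings of the
lengthwise dominoes are linked by those of the transverse dominoes, and together
they cross the strip lengthwise. So the union of the chosen crossings contains a
circuit around $Q$, with at most $112MK\varphi(m)/c_0$ edges. Finally, by
\eqref{eqn: strict},
\[
\frac{M\varphi(m)}{\varphi(s)}=M^{\delta-1}\frac{\pi_3(m)}{\pi_3(s)}
\le CM^{\delta-\alpha}\le C\epsilon.\qedhere
\]
\end{proof}

Call a good square \emph{selected} if it is not contained in a larger good
square. The selected squares are disjoint and are determined by $\omega'$. For a
vertex $v\in D$, let $s(v)$ be the side of the selected square containing $v$,
with $s(v)=1$ if there is none. Let $d(v)=\max(1,\dist(v,\partial D))$.

\begin{lma}\label{lma: size}
If \eqref{eqn: delta} holds, then $\Ee[s(v)^{-\delta}]\le24\,d(v)^{-\delta}$ for
every vertex $v\in D$.
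\end{lma}
\begin{proof}
Let $t=2^j$, $j\in\mathbb{Z}$, satisfy $d(v)/6<t\le d(v)/3$. List the dyadic
squares containing $v$ with sides $t,t/2,\dots,M$; the list is empty if $t<M$.
They are admissible, and their rings are disjoint, so they are good
independently. Let $G$ be the number of squares in the list before the first good
one, or the length of the list if none is good. By Lemma~\ref{lma: good},
$\Pp(G\ge i)\le(1-p)^i$. Comparing with a geometric variable and using
\eqref{eqn: delta},
\[
\Ee\,2^{\delta G}\le\sum_{i\ge0}p(1-p)^i2^{\delta i}
=\frac{p}{1-2^\delta(1-p)}\le2.
\]
If the list contains a good square, then $s(v)\ge t2^{-G}$. If it does not, then
$t2^{-G}<M$. In both cases $s(v)\ge t2^{-G}/M$, and so
\[
\Ee[s(v)^{-\delta}]\le(6M/d(v))^\delta\,\Ee\,2^{\delta G}
\le24\,d(v)^{-\delta}.\qedhere
\]
\end{proof}

\subsection{Estimate for $S_n$}
\begin{proof}[Proof of Proposition~\ref{prop: main}]
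For each selected square containing a vertex of $\ell$, take one circuit as in
the definition of a good square. Apply Lemma~\ref{lma: surgery} to this family.
An edge of $\ell$ whose initial vertex lies in a selected square is surrounded.
Writing $s_Q$ for the side of $Q$, we obtain
\begin{equation}\label{eqn: length}
S_D(\tilde\omega)\le
\sum_{Q\text{ selected}}C_1\epsilon K\varphi(s_Q)\,
\mathbf{1}\{\ell\text{ has a vertex in }Q\}
+\sum_{v:\,s(v)=1}\mathbf{1}\{v\in\ell\}.
\end{equation}

Condition on $\omega'$. This fixes the selected squares and leaves the law of
$\ell$ unchanged. By (L2) and \eqref{eqn: qm}, $\Pp(v\in\ell)\le C\pi_3(d(v))$.
Next, let $Q$ be admissible of side $s$, and let $v$ be any vertex of $Q$. If
$\ell$ has a vertex in $Q$, then it has an edge in $B_s(v)$, so
\[
\Pp(\ell\text{ has a vertex in }Q)\le\pi_3(s,d(v))
\le C\,\frac{\pi_3(d(v))}{\pi_3(s)}.
\]
Averaging over the $s^2$ vertices of $Q$ gives
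\[
\varphi(s)\,\Pp(\ell\text{ has a vertex in }Q)
\le C\sum_{v\in Q}s^{-\delta}\pi_3(d(v)).
\]
Since the selected squares are disjoint, \eqref{eqn: length} yields
\[
\Ee[S_D(\tilde\omega)\mid\omega']
\le C(1+\epsilon K)\sum_{v\in D}s(v)^{-\delta}\pi_3(d(v)).
\]
Now take expectations and use Lemma~\ref{lma: size}. For each $1\le d\le n$ there
are at most $Cn$ vertices with $d(v)=d$. By \eqref{eqn: strict} and
$\delta\le\alpha/2$,
\begin{align*}
\Ee S_D&\le C(1+\epsilon K)\,n\sum_{d=1}^nd^{-\delta}\pi_3(d)\\
&\le C(1+\epsilon K)\,n^{2-\alpha}\pi_3(n)\sum_{d=1}^nd^{\alpha-\delta-1}
\ \le\ C_2(1+\epsilon K)\,\varphi(n),
\end{align*}
where $C_2\ge1$ is universal.

It remains to choose the parameters. Take $K=2C_2$, and take $M$ so large that
$C_2\epsilon\le1/2$. This fixes $p$. Then take $\delta\in(0,\alpha/2]$ satisfying
\eqref{eqn: delta}. None of these choices depends on $n$, and
$C_2(1+\epsilon K)\le K$. Thus \eqref{eqn: ind} holds at scale $n$. This completes
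the induction, and with it the proof of Theorem~\ref{thm: crossing}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. Aizenman and A. Burchard. H\"older regularity and dimension
bounds for random curves. \emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem{DHS17} M. Damron, J. Hanson and P. Sosoe. On the chemical distance in
critical percolation. \emph{Electron. J. Probab.} 22 (2017), no.~75.

\bibitem{DHS16} M. Damron, J. Hanson and P. Sosoe. On the chemical distance in
critical percolation II. arXiv:1601.03464 (2016).

\bibitem{DHS21} M. Damron, J. Hanson and P. Sosoe. Strict inequality for the
chemical distance exponent in two-dimensional critical percolation.
\emph{Comm. Pure Appl. Math.} 74 (2021), 679--743.

\bibitem{DMMY} I. Djankovi\'c, M. Markering, J. Miller and Y. Yuan. The scaling
limit of random walk and the intrinsic metric on planar critical percolation.
arXiv:2604.14122 (2026).

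\bibitem{Grimmett} G. Grimmett. \emph{Percolation}, second edition. Springer,
1999.

\bibitem{Kesten82} H. Kesten. \emph{Percolation Theory for Mathematicians}.
Birkh\"auser, 1982.

\bibitem{Kesten87} H. Kesten. Scaling relations for 2D-percolation.
\emph{Comm. Math. Phys.} 109 (1987), 109--156.

\bibitem{KZ} H. Kesten and Y. Zhang. The tortuosity of occupied crossings of a
box in critical percolation. \emph{J. Statist. Phys.} 70 (1993), 599--611.

\bibitem{MZ} G. J. Morrow and Y. Zhang. The sizes of the pioneering, lowest
crossing and pivotal sites in critical percolation on the triangular lattice.
\emph{Ann. Appl. Probab.} 15 (2005), 1832--1886.

\bibitem{Nolin} P. Nolin. Near-critical percolation in two dimensions.
\emph{Electron. J. Probab.} 13 (2008), 1562--1623.

\bibitem{Reeves} L. Reeves. Nontrivial upper bound for chemical distance on the
planar random cluster model. arXiv:2309.04667 (2023).

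\bibitem{SR} P. Sosoe and L. Reeves. An estimate for the radial chemical distance
in $2d$ critical percolation clusters. \emph{Stochastic Process. Appl.} 147
(2022); arXiv:2001.07872.
\end{thebibliography}

\end{document}
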